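\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qu}[thm]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\epsilon}

\title{Improved lower bounds for two-colour Hilbert cube numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hilbert cube of dimension $k$ is a translate of the set of subset sums of $k$ distinct positive integers. Hilbert proved in 1892 that every finite colouring of a long enough interval contains a monochromatic cube of any prescribed dimension. The least length that forces dimension $k$ with two colours is denoted by $h(k,2)$.

We prove that $h(k,2)\ge k^{\Omega(k^2)}$. This improves the bound $2^{\Omega(k^2)}$ of Conlon, Fox and Sudakov, which is the limit of uniformly random colourings. Any further improvement in the order of $\log h(k,2)$ would also improve the recent superexponential lower bound for two-colour van der Waerden numbers. As an application, we colour the positive integers with two colours so that every monochromatic cube below $N$ has dimension $O(\sqrt{\log N/\log\log N})$. The proof combines a random selection of spheres with the growth of iterated sumsets and Jarn\'ik's bound for lattice points on convex curves.
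\end{abstract}

\section{Introduction}

Hilbert's cube lemma \cite{Hilbert} is usually regarded as the first theorem of Ramsey theory. Its quantitative form is still poorly understood, and for two colours the best lower bound has come from colouring at random. This paper gives a colouring that does better.

We first fix some notation. Let $[N]=\{1,\ldots,N\}$. For a finite set $A$ of integers, let $\Sigma(A)$ be the set of sums of its subsets, including the empty sum $0$. The set $A$ is \emph{dissociated} if $|\Sigma(A)|=2^{|A|}$. We write $tA$ for the $t$-fold sumset $A+\cdots+A$. A \emph{Hilbert cube} (cube for short) of \emph{dimension} $k$ is a set $x_0+\Sigma(A)$, where $A$ consists of $k$ distinct positive integers, called the \emph{generators}. The number $h(k,r)$ is the least $N$ such that every $r$-colouring of $[N]$ contains a monochromatic cube of dimension $k$. The van der Waerden number $W(k,r)$ is defined in the same way, with $k$-term arithmetic progressions ($k$-APs for short) in place of cubes.

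\subsection{Known bounds}

\paragraph{Hilbert cube numbers} The known upper bounds on $h(k,r)$ are doubly exponential in $k$ (see \cite{GR}). Hegyv\'ari \cite{Heg} used random sets to construct dense subsets of $[N]$ whose cubes have dimension $O(\sqrt{\log N\log\log N})$. Conlon, Fox and Sudakov \cite{CFS} removed the factor $\sqrt{\log\log N}$ and obtained
\begin{equation}\label{eq:CFS}
h(k,r)\ge r^{ck^2}
\end{equation}
for an absolute constant $c>0$.

An AP with $\binom{k+1}{2}+1$ terms and difference $d$ is a cube with generators $d,2d,\ldots,kd$. A uniformly random two-colouring of $[N]$ typically contains a monochromatic AP of length $\Omega(\log N)$, so it cannot beat \eqref{eq:CFS}. The same observation gives
\begin{equation}\label{eq:hW}
h(k,r)\le W\Big(\tbinom{k+1}{2}+1,\,r\Big).
\end{equation}

\paragraph{Van der Waerden numbers} For fixed $r$, the lower bounds on $W(k,r)$ were only exponential in $k$ until 2026. Fox and Hunter \cite{FH} then proved that $W(k,3)$ grows superexponentially, and announced applications of their constructions to other arithmetic Ramsey numbers. The two-colour case was settled by OpenAI \cite{OAI}, with the bound
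\begin{equation}\label{eq:OAI}
W(k,2)>k^{ck}\qquad\text{for all large }k.
\end{equation}

By \eqref{eq:hW}, a bound such as \eqref{eq:OAI} is necessary for any improvement in the order of the exponent of \eqref{eq:CFS}. It does not imply one, since a cube of large dimension need not contain even a $3$-AP. This leaves the question whether $h(k,2)=2^{O(k^2)}$. We show that the answer is no.

\section{Main results}

\subsection{Two-colour Hilbert cube numbers}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that $h(k,2)>k^{ck^2}$ for all sufficiently large $k$.
\end{thm}

In view of \eqref{eq:hW}, Theorem \ref{thm:main} contains \eqref{eq:OAI}, and a bound of the form $k^{\omega(k^2)}$ would improve \eqref{eq:OAI}.

\subsection{Sketch of the proof and comparison with related works}

We map the integers into $\ZZ^D$ by taking residues modulo $D$ primes, and we cut the image into cells. The colouring is built in four steps.

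\begin{enumerate}
\item[Step 1.] Colour a refinement of the cells so that every long AP is roughly balanced, unless its image lies on a line.
\item[Step 2.] Show that every cube contains a large dissociated subcube, a long AP, or a large subcube that is almost invariant under an iterated sumset.
\item[Step 3.] In each cell, select a sparse random family of concentric spheres. Show that the selected points meet the APs left over from Step 1, and that they form a small part of every long AP and of every sumset from Step 2.
\item[Step 4.] Reverse the colour on the selected spheres and on a sparse random set of points. Then reverse it once more on a far sparser random set.
\end{enumerate}

Step 1 and the part of Step 3 that concerns APs reprove \eqref{eq:OAI} in the form that we need, and we claim no novelty for them. As we understand it, the scheme of an outer colouring on a mesh refined near the boundary, a least common multiple that removes short periods, and sparse reversals indexed by the norm is that of \cite{OAI}. The use of spheres goes back to Behrend \cite{Beh}, and randomly chosen quadratic level sets appear in the work of Green \cite{Green} and Hunter \cite{Hunter}. Separating cubes by their number of subset sums follows \cite{CFS}.

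The new difficulty is that spheres contain the vertex sets of boxes, so the selected points contain cubes. Independent reversals destroy these cubes, but they also undo the few reversals that protect an AP. The last random set in Step 4 must therefore be so sparse that it only affects cubes of superpolynomial size. For the remaining cubes we prove that a sphere occupies a very small share, either of the whole sumset or of its own neighbourhood in the sumset (Claim \ref{claim:expand}). This is the main point of the paper. Table \ref{tab} compares the bounds.

\begin{table}[h]
\renewcommand{\arraystretch}{1.7}
\caption{Lower bounds for two colours}\label{tab}
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Random colouring & Structured colouring\\\hline
$W(k,2)$ & $2^{\Omega(k)}$ & $k^{\Omega(k)}$ (see \cite{OAI})\\\hline
$h(k,2)$ & $2^{\Omega(k^2)}$ (see \cite{CFS}) & $k^{\Omega(k^2)}$ (Theorem \ref{thm:main})\\\hline
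\end{tabular}
\end{table}

Section \ref{sec:app} gives an application, Section \ref{sec:tools} states the results that we quote, and Section \ref{sec:proof} carries out Steps 1--4. Section \ref{sec:con} lists two open questions.

\section{An application of the main result}\label{sec:app}

A single colouring can serve all intervals at once.

\begin{prop}
There is a two-colouring of the positive integers such that, for all $N\ge16$, every monochromatic cube in $[N]$ has dimension $O(\sqrt{\log N/\log\log N})$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, there is a constant $C$ such that, for every $n\ge16$, some colouring of $[n]$ has no monochromatic cube of dimension above $F(n)=C\sqrt{\ln n/\ln\ln n}$. For each $j\ge0$, colour the block $[4^j,4^{j+1})$ by restricting such a colouring of $[4^{j+2}]$.

Let $x_0+\Sigma(A)\subseteq[N]$ be monochromatic with $|A|=k$. Choose disjoint $A_1,A_2,A_3\subseteq A$ of size $\lfloor k/3\rfloor$, where $A_1$ consists of the largest generators. Let $y_i$ be $x_0$ plus the sum of the elements of $A_1\cup\cdots\cup A_i$. Since $y_3\le3y_1$, at most one power of $4$ lies in $(y_1,y_3]$. Hence one of the subcubes $y_1+\Sigma(A_2)$ and $y_2+\Sigma(A_3)$ lies in a single block, and so $\lfloor k/3\rfloor\le F(16N)$.
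\end{proof}

\section{Some useful lemmas}\label{sec:tools}

\subsection{Probabilistic tools}

We use the following standard forms of the Chernoff--Hoeffding bounds and of the Lov\'asz local lemma (see \cite{AS}).

\begin{lem}\label{lem:chernoff}
Let $\xi_1,\ldots,\xi_n$ be independent Bernoulli variables with mean $\beta$.
\begin{itemize}
\item[(i)] If $0\le w_i\le w$, $\sum w_i\le V$ and $\delta\ge\beta$, then $\Pr[\sum w_i\xi_i\ge\delta V]\le(e\beta/\delta)^{\delta V/w}$.
\item[(ii)] $\Pr[\sum\xi_i<\beta n/2]\le e^{-\beta n/8}$.
\item[(iii)] If $\beta=1/2$, then $\Pr[\,|\sum\xi_i-n/2|>n/6\,]\le2e^{-n/18}$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:LLL}
Consider finitely many events, each determined by some variables from an independent family. Suppose that, for every event $E$, the probabilities of the events sharing a variable with $E$ (including $E$) sum to at most $1/4$. Then with positive probability none of the events occurs.
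\end{lem}

\subsection{Subset sums and iterated sumsets}

\begin{lem}[Szemer\'edi and Vu \cite{SV}]\label{lem:SV}
There is a constant $C_0\ge1$ such that, for all large $n$, if $A\subseteq[n]$ and $|A|\ge C_0\sqrt n$, then $\Sigma(A)$ contains an $n$-AP.
\end{lem}

\begin{lem}[Lev \cite{Lev}]\label{lem:Lev}
Let $A\subseteq\{0,\ldots,n\}$ satisfy $0,n\in A$, $\gcd(A)=1$ and $|A|\ge3$. Then for all $t\ge2$,
\[
|tA|\ge|(t-1)A|+\min\{n,\ t(|A|-2)+1\}.
\]
\end{lem}

We also use the elementary fact that every element of a finite set of integers is a $\{0,\pm1\}$-combination of any maximal dissociated subset.

\subsection{Lattice points on convex curves}

\begin{lem}[Jarn\'ik \cite{Jar}]\label{lem:Jarnik}
A strictly convex closed curve contains $O(n^{2/3})$ points of $\{0,\ldots,n\}^2$, with an absolute implied constant.
\end{lem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $k$ is sufficiently large. Put
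\[
K=\Big\lfloor\frac{k^2}{4C_0^2}\Big\rfloor,\qquad N=\big\lfloor k^{K/10^6}\big\rfloor .
\]
Our goal is a two-colouring of $[N]$ with no monochromatic cube of dimension $k$. The other parameters are
\begin{gather*}
\ee=k^{-0.001},\qquad m=\lceil k^{0.002}\rceil,\qquad \ell=\lfloor k^{0.99}\rfloor,\qquad D=\lceil k^{0.99}\rceil,\qquad M=k^{10},\\
Q=\lceil1000D\ln k\rceil,\qquad\lambda=\operatorname{lcm}(1,\ldots,Q),\qquad B=\lceil N^{2/D}\rceil .
\end{gather*}
Note that $\ln\lambda=O(Q)$ and $\ln B=\Theta(k^{1.01}\ln k)$.

\subsection{Cells and keys}

Choose distinct primes $p_1,\ldots,p_D\in[B,2B]$. For $x\in\ZZ$, let $z_i(x)\in\{0,\ldots,p_i-1\}$ be its residue modulo $p_i$, and let $z(x)=(z_1(x),\ldots,z_D(x))$. Since $\prod p_i\ge N^2$, the map $z$ is injective on $[-2kN,2kN]$. Define
\[
\Lambda_i(x)=\ln\frac{z_i(x)+1}{p_i-z_i(x)},\qquad u_i(x)=\min\{z_i(x)+1,\ p_i-z_i(x)\},\qquad\rho(x,x')=\max_i|\Lambda_i(x)-\Lambda_i(x')|.
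\]
We attach three objects to an integer $x$:
\begin{itemize}
\item its \emph{cell} $\kappa(x)=(\lfloor M\Lambda_i(x)\rfloor)_{i\le D}$;
\item its \emph{label} $(\kappa(x),\ z(x)\bmod\lambda)$;
\item its \emph{key} $(\kappa(x),\ \|z(x)\|^2)$, where $\|\cdot\|$ is the Euclidean norm.
\end{itemize}
The $i$-th coordinate of $\kappa$ divides $\{0,\ldots,p_i-1\}$ into at most $2M\ln(2B)+2\le k^{13}$ intervals. Integers in the same cell are at $\rho$-distance at most $1/M$. The next lemma says that $z$ is locally linear.

\begin{lem}\label{lem:linear}
Let $0<\theta\le1$.
\begin{itemize}
\item[(i)] If $\rho(x,x')\le\theta$, then $|z_i(x')-z_i(x)|\le2\theta u_i(x)$ for all $i$.
\item[(ii)] Suppose that $\rho(x,x_j)\le\theta$ for all $j$, and let $c_j$ be integers with $\sum|c_j|\le L\le1/(4\theta)$. Then $x'=x+\sum c_j(x_j-x)$ satisfies
\[
z(x')=z(x)+\sum c_j\big(z(x_j)-z(x)\big)\qquad\text{and}\qquad\rho(x,x')\le8L\theta .
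\]
\end{itemize}
\end{lem}

\begin{proof}
The difference $\Lambda_i(x')-\Lambda_i(x)$ is the sum of $\ln\frac{z_i(x')+1}{z_i(x)+1}$ and $\ln\frac{p_i-z_i(x)}{p_i-z_i(x')}$, and these two terms have the same sign. In (i), each of them therefore has absolute value at most $\theta$. This gives $|z_i(x')-z_i(x)|\le(e^\theta-1)u_i(x)\le2\theta u_i(x)$.

For (ii), let $b_i=\sum_jc_j(z_i(x_j)-z_i(x))$. By (i), $|b_i|\le2L\theta u_i(x)\le u_i(x)/2$. So $z_i(x)+b_i$ lies in $\{0,\ldots,p_i-1\}$. It is congruent to $x'$, and hence equals $z_i(x')$. Each of the two logarithms above then has absolute value at most $-\ln(1-2L\theta)\le4L\theta$.
\end{proof}

We next count the ways in which a configuration can meet the cells. Let $\Omega\subseteq\{-L,\ldots,L\}^j$. Given $x_0\in\ZZ$ and $b\in\ZZ^j$, define integers $w_i(n)$, for $n\in\Omega$, by
\begin{equation}\label{eq:carry}
z_i(x_0)+\sum_{a=1}^jn_az_i(b_a)=w_i(n)p_i+z_i(x_0+n\cdot b).
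\end{equation}
The \emph{pattern} of $(x_0,b)$ on $\Omega$ is the map $n\mapsto(\kappa(x_0+n\cdot b),w_1(n),\ldots,w_D(n))$.

\begin{lem}\label{lem:pattern}
There are at most $\big(|\Omega|(2jL+1)k^{13}+1\big)^{(j+1)D}$ patterns on $\Omega$. In particular, there are at most $k^{36D}$ patterns on $\{0,\ldots,K-1\}$.
\end{lem}

\begin{proof}
Fix $i$ and let $\xi=(z_i(x_0),z_i(b_1),\ldots,z_i(b_j))\in\mathbb R^{j+1}$. The $i$-th coordinate of the pattern is determined by the position of $\xi$ relative to the hyperplanes
\[
\xi_0+\sum_an_a\xi_a=wp_i+t-\tfrac12,
\]
where $n\in\Omega$, $|w|\le jL$, and $t$ is the left endpoint of one of the intervals. An arrangement of $H$ hyperplanes in $\mathbb R^{j+1}$ has at most $(H+1)^{j+1}$ regions.
\end{proof}

\subsection{The outer colouring}

Call a $K$-AP $x_j=x_0+jd$, $0\le j<K$, \emph{straight} if $z(x_j)$ is an affine function of $j$. By \eqref{eq:carry}, the sequence of labels of any $K$-AP is determined by its pattern and by the residues of $z(x_0)$ and $z(d)$ modulo $\lambda$. So the number of label sequences is at most
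\begin{equation}\label{eq:labels}
k^{36D}\lambda^{2D}=\exp\big(O(k^{1.98}\ln k)\big).
\end{equation}

\begin{lem}\label{lem:outer}
There is a map $g:[N]\to\{0,1\}$, depending only on the label, that takes each value at least $K/4$ times on every $K$-AP in $[N]$ that is not straight.
\end{lem}

\begin{proof}
Suppose that $x_j$ and $x_{j+q}$ have the same label, where $1\le q\le Q$. Then $v=z(x_{j+q})-z(x_j)$ is divisible by $\lambda$, and hence by $q$. As $p_i>Q$, the integer $v_i/q$ is congruent to $d$ modulo $p_i$. Lemma \ref{lem:linear}(i) gives $K|v_i|<u_i(x_j)$. It follows that $z(x_{j'})=z(x_j)+(j'-j)v/q$ for all $0\le j'<K$, so the AP is straight. Thus, in an AP that is not straight, any $Q$ consecutive terms have distinct labels.

Colour the labels independently and uniformly. Call a set of labels \emph{unbalanced} if some colour occupies less than a third of it. We define bad events for the APs that are not straight, as follows.
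\begin{itemize}
\item If all $K$ labels of the AP are distinct, the bad event is that they form an unbalanced set.
\item Otherwise, take $\lfloor K/Q\rfloor$ disjoint windows of $Q$ consecutive terms. For each window, the bad event is that its labels form an unbalanced set.
\end{itemize}
Events given by the same set of labels are identified. Since $Q=o(K)$, it suffices to avoid all the bad events.

By \eqref{eq:labels} and Lemma \ref{lem:chernoff}(iii), the events of the first kind have total probability at most $e^{-K/20}$.

Now fix a label, and count the label sequences that contain it and have a repetition. Choose the pattern, the position of the fixed label, and two positions $j<j+q$ with equal labels. The repetition gives
\[
qz_i(d)\equiv\big(w_i(j+q)-w_i(j)\big)p_i\pmod\lambda ,
\]
which leaves at most $q\le K$ values for $z_i(d)\bmod\lambda$. The fixed label then determines $z(x_0)\bmod\lambda$. So the label is involved in at most $k^{36D}K^{D+3}\le k^{40D}$ events of the second kind. Each of them has probability at most $2e^{-Q/18}\le2k^{-55D}$. Every bad event involves at most $K$ labels, so Lemma \ref{lem:LLL} applies.
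\end{proof}

We fix such a map $g$ from now on.

\subsection{Three kinds of cubes}

Call a set of integers \emph{$m$-spanned} if its elements are $\{0,\pm1\}$-combinations of some fixed $b_1,\ldots,b_m\in\{0,\ldots,N\}$. Call a triple $(x_0,G,s)$ \emph{regular} if $x_0\in[N]$, $G=A\cup(-A)\cup\{0\}$ for an $m$-spanned set $A\subseteq[N]$ with $|A|\le k$, the integer $s$ satisfies $\ell\le s\le k^{0.993}$, and
\begin{equation}\label{eq:regular}
|tG|\ge t^2k/6\quad\text{for }2\le t\le k^{0.6},\qquad\qquad|(s+\ell)G|\le2|sG|.
\end{equation}
Let $\mathcal X$ be the family of cubes $X\subseteq[N]$ with $|X|\ge k^{2.1}$ that have an $m$-spanned set of at most $k$ generators. Both $|\mathcal X|$ and the number of regular triples are at most
\begin{equation}\label{eq:count}
kN(N+1)^m(3^m+1)^k\le\exp(k^{2.003}).
\end{equation}

\begin{lem}\label{lem:three}
Every cube of dimension $k$ in $[N]$ contains one of the following:
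\begin{itemize}
\item[(i)] a cube with a dissociated set of $m$ generators;
\item[(ii)] a $K$-AP;
\item[(iii)] a cube $X\in\mathcal X$ for which there are $G$ and $s$ such that $(x,G,s)$ is regular for all $x\in[N]$, and $|X\setminus(X+y)|\le|X|/10$ for all $y\in sG$.
\end{itemize}
\end{lem}

\begin{proof}
Let the cube be $x_0+\Sigma(A)$, and suppose that (i) fails. Then $A$ is $m$-spanned, so $|\Sigma(A)|\le(2k+1)^m$.

Put $\eta=k^{-0.997}$. Starting from $A_0=\emptyset$, add elements of $A$ to $A_0$ one at a time, for as long as some element multiplies $|\Sigma(A_0)|$ by at least $1+\eta$. This stops after $O(m\eta^{-1}\ln k)\le k/2$ steps. Let
\[
A_1=A\setminus A_0,\qquad G=A_1\cup(-A_1)\cup\{0\},\qquad X=x_0+\Sigma(A_0).
\]
Then $|A_1|\ge k/2$, and $|X\setminus(X+a)|\le\eta|X|$ for all $a\in G$. Hence $|X\setminus(X+y)|\le t\eta|X|$ for all $y\in tG$.

Divide $A_1$ by its greatest common divisor, and let $n$ be the largest element of the result. If $n\le K$, then Lemma \ref{lem:SV} gives (ii), because $k/2\ge C_0\sqrt K$. So assume that $n>K$. Apply Lemma \ref{lem:Lev} to the divided set together with $0$. For $2\le t\le k^{0.6}$ it gives
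\[
|tG|\ge\sum_{j=2}^tj(|A_1|-1)\ge t^2k/6 .
\]

Since $A_1$ is $m$-spanned, $|tG|\le(2t+1)^m\le k^m$ for $t\le k^{0.993}$. The size of $tG$ therefore cannot more than double at each of the first $\lceil m\log_2k\rceil$ steps of the sequence $t=\ell,2\ell,3\ell,\ldots$. This yields $s\in[\ell,k^{0.993}]$ with $|(s+\ell)G|\le2|sG|$. Thus \eqref{eq:regular} holds, and $s\eta\le1/10$.

Finally, $|X|^2\ge\sum_{y\in sG}|X\cap(X+y)|\ge0.9|sG||X|$. So $|X|\ge0.9|sG|\ge k^{2.1}$, by \eqref{eq:regular} with $t=\lfloor k^{0.6}\rfloor$.
\end{proof}

\subsection{The selected spheres}

\begin{lem}\label{lem:S}
There is a set $S\subseteq\ZZ$ with the following properties.
\begin{itemize}
\item[(i)] Every $K$-AP in $[N]$ has at most $K/20$ terms in $S$.
\item[(ii)] If $P\subseteq[N]$ is a straight $K$-AP and $c\in\{0,1\}$ satisfies $|P\cap g^{-1}(c)|\ge K/2$, then $|P\cap g^{-1}(c)\cap S|\ge\ee K/8$.
\item[(iii)] $|S\cap(x_0+sG)|\le|sG|/10$ for every regular triple $(x_0,G,s)$.
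\end{itemize}
\end{lem}

\begin{proof}
Select each key independently with probability $\ee$, and let $S$ be the set of integers whose key is selected. We show that each property fails with probability $o(1)$.

\emph{Property (i).} Suppose that three terms $x_a,x_b,x_c$ of a $K$-AP lie in one cell. We have
\[
x_a+(c-a)(x_b-x_a)=x_a+(b-a)(x_c-x_a).
\]
Applying Lemma \ref{lem:linear}(ii) to both sides shows that $z(x_a),z(x_b),z(x_c)$ are collinear. A line meets a sphere at most twice, so at most two terms of the AP share a key. By Lemma \ref{lem:chernoff}(i), a given AP violates (i) with probability at most
\[
(20e\ee)^{K/40}\le\ee^{K/50}\le N^{-20},
\]
and there are at most $N^2$ APs.

\emph{Property (ii).} The points of $P\cap g^{-1}(c)$ have at least $K/4$ distinct keys. By Lemma \ref{lem:chernoff}(ii), fewer than $\ee K/8$ of these keys are selected with probability at most $e^{-\ee K/32}$.

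On a straight AP, $\|z(x_j)\|^2$ is a polynomial in $j$ of degree at most two. It is therefore determined by three integers in $[0,4DB^2]$. The set of keys in question is determined by these three integers, by $c$, and by the label sequence. By \eqref{eq:labels}, there are $\exp(O(k^{1.98}\ln k))$ such sets. Since $\ee K=\Theta(k^{1.999})$, a union bound applies.

\emph{Property (iii).} For a regular triple, write $Y=x_0+sG$ and $Y^+=x_0+(s+\ell)G$. Then $Y\subseteq Y^+$ and $|Y^+|\le2|Y|$. Partition $Y$ into \emph{classes} according to the key. Call a class \emph{large} if it has at least $k^{-2.01}|Y^+|$ elements, and \emph{small} otherwise.

By Lemma \ref{lem:chernoff}(i), the selected small classes cover at least $|Y|/20$ points with probability at most $(20e\ee)^{k^{2.01}/40}$. By \eqref{eq:count}, with probability $1-o(1)$ this happens for no regular triple.

For the large classes we use the following claim, whose proof is given afterwards.

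\begin{claim}\label{claim:expand}
Let $Z$ be a large class and let $x_*\in Z$. Then at least $k^{1.03}|Z|$ points of $Y^+$ are at $\rho$-distance at most $k^3/M$ from $x_*$.
\end{claim}

Call a cell \emph{heavy} if it contains at least $k^{-2.01}|Y^+|$ points of $Y$. There are at most $k^{2.01}$ heavy cells, and every large class lies in one of them. Regard cells as vectors in $\ZZ^D$, and join two heavy cells if their $\ell_\infty$-distance is at most $k^4$. To each connected component associate the \emph{region} $R$ consisting of all points of $Y^+$ whose cell is within distance $k^4/3$ of a cell of the component.

The regions are pairwise disjoint, and each has $\rho$-diameter at most $k^7/M$. Every large class $Z$ lies in a region $R$, and Claim \ref{claim:expand} gives $|Z|\le k^{-1.03}|R|$. By Lemma \ref{lem:chernoff}(i),
\begin{equation}\label{eq:region}
\Pr\big[\text{the selected large classes in }R\text{ cover at least }|R|/40\text{ points}\big]\le(40e\ee)^{k^{1.03}/40}.
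\end{equation}
This event depends only on $|R|$ and on the keys and sizes of the large classes in $R$. We show that, over all regular triples and all their regions, at most $\exp(k^{1.02})$ different events arise.

Let $A$ and $b=(b_1,\ldots,b_m)$ be as in the definition of a regular triple. Every point of $Y^+$ has the form $x_0+n\cdot b$ with $n\in\Omega=\{-k,\ldots,k\}^m$. The \emph{profile} of the triple consists of:
\begin{itemize}
\item the integer $s$, and one coefficient vector in $\{0,\pm1\}^m$ for each element of $A$;
\item the set of all $n\in\{-k^2,\ldots,k^2\}^m$ with $n\cdot b=0$;
\item the pattern of $(x_0,b)$ on $\Omega$.
\end{itemize}
The second item is determined by at most $m$ of its vectors that span it. By Lemma \ref{lem:pattern}, the number of profiles is at most
\[
k(3^m+1)^k(2k^2+1)^{m^2}\exp\big(O(Dm^2\ln k)\big)\le\exp(k^{1.01}).
\]
The profile tells us which $n\in\Omega$ represent points of $Y$ and of $Y^+$, which of them represent the same point, and the cell of each point. Hence it determines the heavy cells and the regions, of which there are at most $k^{2.01}$.

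It remains to specify the norms on a region $R$. Choose $r_0,\ldots,r_j\in R$ so that $\{r_1-r_0,\ldots,r_j-r_0\}$ is a maximal dissociated subset of $R-r_0$. Any $t$ elements of $R-r_0$ have at most $(4kt+1)^m$ subset sums, which forces $j\le3m\log_2k$. Every $r\in R$ can be written as
\[
r=r_0+\sum_{a=1}^jc_a(r_a-r_0),\qquad c_a\in\{0,\pm1\}.
\]The relations involved here have coefficients of size at most $k^2$ in terms of $b$. So the points $r_a$ and the coefficients $c_a$ can be chosen by a fixed rule from the profile. By Lemma \ref{lem:linear}(ii),
\[
z(r)=z(r_0)+\sum_{a=1}^jc_a\big(z(r_a)-z(r_0)\big).
\]
All norms on $R$ are thus determined by the inner products of $z(r_0),\ldots,z(r_j)$. These are integers in $[0,4DB^2]$, so they can be chosen in
\[
\exp\big(O(m^2\ln^2k\,\ln B)\big)\le\exp(k^{1.015})
\]
ways. This proves the bound $\exp(k^{1.02})$.

By \eqref{eq:region}, with probability $1-o(1)$ none of these events occurs. In that case the selected large classes cover at most $\sum_R|R|/40\le|Y^+|/40\le|Y|/20$ points. Adding the small classes gives (iii).
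\end{proof}

We now supply the missing step.

\begin{proof}[Proof of Claim \ref{claim:expand}]
Let
\[
(\nu_0,\nu_1,\nu_2,\nu_3)=(0,\ 0.54,\ 0.85,\ 1.03),\qquad(\tau_0,\tau_1,\tau_2)=(0.58,\ 0.35,\ 0.21).
\]
For $0\le j\le3$ we construct a set $Z_j\subseteq Y+\lfloor\ell/2\rfloor G$ with $|Z_j|\ge k^{\nu_j}|Z|$, all of whose points are at $\rho$-distance at most $k^j/M$ from $x_*$. The set $Z_3$ proves the claim. Take $Z_0=Z$. Suppose that $Z_j$ has been constructed for some $j\le2$, and put
\[
t=\lceil k^{\tau_j}\rceil,\qquad L=\lfloor\ell/(4t)\rfloor .
\]

The translates $Z_j+y$, for $y\in tG$, all lie in $Y^+$. By \eqref{eq:regular} and the largeness of $Z$, some point belongs to $n$ of them, where
\[
n\ge\frac{|tG||Z_j|}{|Y^+|}\ge\frac16k^{2\tau_j+\nu_j-1.01}.
\]
This gives distinct points $x_1,\ldots,x_n\in Z_j$ such that the set $F=\{x_a-x_1:1\le a\le n\}$ is contained in $2tG$. Note that $0\in F$ and $LF\subseteq\lfloor\ell/2\rfloor G$.

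For $w\in LF$, put $\hat w=z(x_*+w)-z(x_*)$. Apply Lemma \ref{lem:linear}(ii) with base point $x_*$ and with coefficients of total absolute value at most $2L+1$. It shows that, for $x\in Z$ and $w=f_1+\cdots+f_L$ with $f_a\in F$,
\begin{equation}\label{eq:lift}
\hat w=\hat f_1+\cdots+\hat f_L,\qquad z(x+w)=z(x)+\hat w,\qquad\rho(x_*,x+w)\le8(2L+1)\frac{k^j}M\le\frac{k^{j+1}}M .
\end{equation}
We set $Z_{j+1}=Z+LF$, and it remains to bound its size from below. Recall that $z(Z)$ lies on a sphere centred at the origin, and that $z$ is injective on $Z$.

\emph{Case 1: the vectors $\hat f$, $f\in F$, lie on a line through the origin.} Fix an integer $v$. If $v=x+w$ with $x\in Z$ and $w\in LF$, then $z(x)=z(v)-\hat w$ lies on a fixed line. So $v$ has at most two such representations, and
\[
|Z_{j+1}|\ge|Z||LF|/2\ge|Z|L(n-1)/2 .
\]

\emph{Case 2: $\hat f$ and $\hat f'$ are linearly independent for some $f,f'\in F$.} Consider the sums $x+af+a'f'$ with $x\in Z$ and integers $0\le a,a'\le L/2$. If such a sum equals a fixed integer $v$, then by \eqref{eq:lift} the number $\|z(v)-a\hat f-a'\hat f'\|^2$ equals the common squared norm on $z(Z)$. This confines $(a,a')$ to an ellipse or a point, and $(a,a')$ determines $x$. By Lemma \ref{lem:Jarnik}, $v$ has $O(L^{2/3})$ representations. Hence
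\[
|Z_{j+1}|=\Omega\big(|Z|L^{4/3}\big).
\]

The resulting exponents of $k$ are as follows.
\[
\begin{array}{c|cc|cc|c}
j & n & L & Ln & L^{4/3} & \nu_{j+1}\\\hline
0 & 0.15 & 0.41 & 0.56 & 0.546\ldots & 0.54\\
1 & 0.23 & 0.64 & 0.87 & 0.853\ldots & 0.85\\
2 & 0.26 & 0.78 & 1.04 & 1.04 & 1.03
\end{array}
\]
In both cases $|Z_{j+1}|\ge k^{\nu_{j+1}}|Z|$ for large $k$.
\end{proof}

\subsection{The final colouring}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $S$ as in Lemma \ref{lem:S}. Let $T$ and $U$ be independent random subsets of $[N]$, containing each point independently with probability $\ee$ and $2^{-m/2}$ respectively. Define
\[
\chi=g+\mathbf 1_{S\cup T}+\mathbf 1_U\pmod 2 .
\]
We first check that the following statements hold with probability $1-o(1)$.
\begin{itemize}
\item[(a)] No cube in $[N]$ with a dissociated set of $m$ generators is monochromatic under $\chi$.
\item[(b)] Every $K$-AP $P\subseteq[N]$ satisfies $|P\cap T|\le K/20$ and $|P\cap U|<\ee K/8$.
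\item[(c)] Every $X\in\mathcal X$ satisfies $|X\cap T|\le|X|/5$ and $|X\cap U|<\ee|X|/4$. Moreover, $|X\cap g^{-1}(c)\cap T|\ge\ee|X|/4$ for each $c$ with $|X\cap g^{-1}(c)|\ge|X|/2$.
\end{itemize}

For (a), condition on $T$. A given cube has $2^m$ points, so it is monochromatic with probability at most $2(1-2^{-m/2})^{2^m}\le2\exp(-2^{m/2})$. There are at most $N^{m+1}$ such cubes, and $(m+1)\ln N$ is only polynomial in $k$.

For (b), Lemma \ref{lem:chernoff}(i) bounds the two failure probabilities for a given $P$ by
\[
(20e\ee)^{K/20}\le N^{-20}\qquad\text{and}\qquad\big(8e\,2^{-m/2}/\ee\big)^{\ee K/8}\le2^{-m\ee K/20}.
\]
The second bound is also at most $N^{-20}$, because $m\ee\ge k^{0.001}$.

For (c), Lemma \ref{lem:chernoff}(i) and (ii) bound each failure probability by $\exp(-\Omega(\ee|X|))\le\exp(-k^{2.09})$. By \eqref{eq:count}, a union bound applies.

Fix $T$ and $U$ satisfying (a)--(c). If a set $H$ is monochromatic under $\chi$ with colour $c$, then
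\begin{equation}\label{eq:mono}
H\setminus g^{-1}(c)\subseteq S\cup T\cup U\qquad\text{and}\qquad H\cap g^{-1}(c)\cap(S\cup T)\subseteq U .
\end{equation}
Suppose that some cube of dimension $k$ in $[N]$ is monochromatic with colour $c$. We apply Lemma \ref{lem:three} to it. Its case (i) is excluded by (a).

In case (ii), let $P$ be the monochromatic $K$-AP. By \eqref{eq:mono}, Lemma \ref{lem:S}(i) and (b),
\[
|P\setminus g^{-1}(c)|\le K/20+K/20+\ee K/8<K/4 .
\]
So $P$ is straight, by Lemma \ref{lem:outer}. Lemma \ref{lem:S}(ii) and \eqref{eq:mono} now give $|P\cap U|\ge\ee K/8$, which contradicts (b).

In case (iii), let $X$, $G$ and $s$ be as in Lemma \ref{lem:three}. By Lemma \ref{lem:S}(iii),
\[
\sum_{y\in sG}|S\cap(X+y)|=\sum_{x\in X}|S\cap(x+sG)|\le|X||sG|/10 .
\]
Hence some $y\in sG$ has $|S\cap(X+y)|\le|X|/10$. As $|X\setminus(X+y)|\le|X|/10$, we get $|S\cap X|\le|X|/5$. By \eqref{eq:mono} and (c),
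\[
|X\setminus g^{-1}(c)|\le|X|/5+|X|/5+\ee|X|/4<|X|/2 .
\]
The last part of (c) and \eqref{eq:mono} now give $|X\cap U|\ge\ee|X|/4$, which contradicts the first part of (c).

Therefore $\chi$ has no monochromatic cube of dimension $k$. This gives $h(k,2)>N\ge k^{ck^2}$ with $c=10^{-7}C_0^{-2}$.
\end{proof}

\section{Conclusions}\label{sec:con}

We have shown that $h(k,2)^{1/k^2}$ tends to infinity at least as fast as a power of $k$. The bound is still far from the doubly exponential upper bound, and the true growth rate of $h(k,2)$ is not determined here. We end with two questions.

\begin{qu}
Is $h(k,2)\ge2^{k^{2+c}}$ for some $c>0$ and all large $k$?
\end{qu}

\begin{qu}
Our proof depends on the particular form of a colouring without long monochromatic APs. Can an arbitrary such colouring be used instead? For example, is there a constant $c>0$ such that $h(k,2)\ge W(\lfloor ck^2\rfloor,2)^c$ for all large $k$?
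\end{qu}

\end{document}
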